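\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}

\begin{document}

\title[Stable solutions of subelliptic equations]
{Stable solutions of subelliptic equations with few horizontal directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct stable solutions of subelliptic equations that have fewer than ten horizontal directions. For the Baouendi-Grushin operator on $\R^m\times\R^k$ with $m\geq3$, we show that the Lane-Emden equation has a positive stable entire solution for every $p>(m+2)/(m-2)$, once $k$ is large. We also construct stable entire solutions of the Lane-Emden and Gelfand equations on groups of Heisenberg type of rank eight, including the octonionic Heisenberg group. In the opposite direction, we show that the Joseph-Lundgren exponent of the homogeneous dimension is never the threshold for Baouendi-Grushin operators. Thus the existence question raised by Liao and Chen has a negative answer near that exponent, and a positive answer in a range that cannot be reached with Euclidean solutions. The approach is to construct homogeneous singular solutions by shooting and to prove the Hardy inequalities that express their stability.
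\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the Lane-Emden and Gelfand equations
\begin{align}
-\Delta u&=|u|^{p-1}u,\qquad p>1,\label{LE}\\
-\Delta u&=e^u,\label{GE}
\end{align}
for subelliptic operators $\Delta=\sum_jX_j^2$ on $\R^m_z\times\R^k_t$. Write $\nabla=(X_j)_j$. A solution is called \emph{stable} if the Hardy type inequality
\begin{equation}\label{stab}
\int p|u|^{p-1}\varphi^2\leq\int|\nabla\varphi|^2,\qquad\text{respectively}\qquad\int e^u\varphi^2\leq\int|\nabla\varphi|^2,
\end{equation}
holds for all $\varphi\in C_0^\infty$. By an \emph{entire} solution we mean a $C^2$ solution on the whole space.

For the Laplacian on $\R^D$ the picture is complete, by the work of Joseph and Lundgren \cite{JL} and Farina \cite{F1,F2}. Equation \eqref{GE} has a stable entire solution if and only if $D\geq10$. Equation \eqref{LE} has a nonzero one if and only if $p\geq p_{JL}(D)$. Here $p_{JL}(D)=\infty$ for $D\leq10$, while for $D>10$ it is the root $p>(D+2)/(D-2)$ of
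\[
\frac{2p}{p-1}\Big(D-2-\frac2{p-1}\Big)=\frac{(D-2)^2}4.
\]
The same dimension ten governs the regularity of stable solutions for general nonlinearities \cite{CFRS}.

In the subelliptic setting there are two candidates for the role of $D$. The usual Liouville arguments see the homogeneous dimension $Q$. Euclidean solutions that do not depend on $t$ see the horizontal dimension $m$, and they are available only for $m\geq10$. We show that neither number gives the threshold.

\subsection{Stable solutions for Baouendi-Grushin operators}

Let $\alpha>0$, $\Delta_\alpha=\Delta_z+|z|^{2\alpha}\Delta_t$ and $Q=m+(\alpha+1)k$. Our first result is the following.

\begin{itemize}
\item ({\bf Existence above the horizontal Sobolev exponent}) Let $m\geq3$, $\alpha>0$ and $p>(m+2)/(m-2)$. Then for all sufficiently large $k$, equation \eqref{LE} with $\Delta=\Delta_\alpha$ has a bounded positive stable entire solution. See Theorem \ref{thmG}.
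\end{itemize}

Liao and Chen \cite{LC} proved the Liouville theorem for $\Delta_\alpha$ below $p_{JL}(Q)$. They pointed out that the existence of a nonzero stable solution is unknown for $\alpha>0$, $Q\geq11$ and $p\geq p_{JL}(Q)$. As far as we know, the solutions above are the first ones with $m\leq9$. Three horizontal directions are already enough.

\subsection{Stable solutions on groups of Heisenberg type}

Let $\G$ be a group of Heisenberg type with first layer $\R^m$ and centre $\R^k$, $k\geq1$, so that $Q=m+2k$. Here $k<m$, so we cannot send $k$ to infinity, and explicit estimates are needed.

\begin{itemize}
\item ({\bf Existence in rank eight}) Let $m=8$ and $k\geq4$. Then \eqref{LE} has a bounded positive stable entire solution on $\G$ for all sufficiently large $p$, and \eqref{GE} has a stable entire solution on $\G$. See Theorem \ref{thmH}.
\item ({\bf The Gelfand equation on groups of Heisenberg type}) Assume that $(m,k)$ is neither $(8,2)$ nor $(8,3)$. Then \eqref{GE} has a stable entire solution on $\G$ if and only if $Q>10$. See Corollary \ref{cor}.
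\end{itemize}

The closest earlier results concern the Heisenberg groups, where $k=1$. The Liouville theorem below $p_{JL}(Q)$ was obtained in \cite{HL}, and singular cylindrical solutions were constructed by Wei and Wu \cite{WW}. The recent paper \cite{Cyl} studies the critical exponent in the class of cylindrical solutions, by relating stable entire solutions to stable homogeneous ones. On a Heisenberg group $Q>10$ forces $m\geq10$, so the phenomenon above does not occur there.

\subsection{Liouville theorems}

We complement the constructions by a nonexistence result, in which no symmetry or sign of the solution is assumed.

\begin{itemize}
\item ({\bf The exponent $p_{JL}(Q)$ is not sharp}) Let $\alpha>0$ and $m,k\geq1$, with $Q>10$. Then there exists $\varepsilon>0$ such that \eqref{LE} with $\Delta=\Delta_\alpha$ has no nonzero stable entire solution for $1<p<p_{JL}(Q)+\varepsilon$. See Theorem \ref{thmL}.
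\end{itemize}

The same argument works on groups of Heisenberg type. It also excludes stable solutions of \eqref{GE} for $Q\leq10$; for $\Delta_\alpha$ with $Q<10$ we refer to \cite{DN}.

We do not determine the exact threshold in $p$. Existence for $\Delta_\alpha$ with $m\leq2$, and on the groups with $(m,k)=(8,2)$ or $(8,3)$, also remains open.

\smallskip

The paper is arranged as follows. Section \ref{S2} fixes the notation and collects known facts. In Section \ref{S3} we reduce the existence problem to an ordinary differential equation and a differential inequality. These are solved for large $k$ in Section \ref{S4} and in rank eight in Section \ref{S5}. The Liouville theorems are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

For $\Delta_\alpha$ we have $\nabla=(\nabla_z,|z|^\alpha\nabla_t)$. A group of Heisenberg type \cite{K} is given by skew-symmetric, pairwise anticommuting $m\times m$ matrices $J_1,\dots,J_k$ with $J_l^2=-I$. Its horizontal fields are $X_i=\partial_{z_i}+\sum_l(J_lz)_i\partial_{t_l}$, and
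\[
\Delta_\G=\Delta_z+|z|^2\Delta_t+2\sum_l\langle J_lz,\nabla_z\rangle\partial_{t_l}.
\]
Hence $\Delta_\G=\Delta_1$ on functions that are radial in $z$, and we put $\alpha=1$ in the group case. The number $m$ is even, and $k$ is at most $1,3,1,7$ for $m=2,4,6,8$, respectively. The octonionic Heisenberg group has $(m,k)=(8,7)$.

In both settings the dilations are $\delta_r(z,t)=(rz,r^{\alpha+1}t)$. The gauge
\[
N=\big(|z|^{2\alpha+2}+(\alpha+1)^2|t|^2\big)^{1/(2\alpha+2)}
\]
satisfies, away from the origin,
\begin{equation}\label{gauge}
\Delta N^{2-Q}=0,\qquad|\nabla N|=(|z|/N)^\alpha.
\end{equation}
Sobolev spaces are always defined by means of $\nabla$. We use the following consequences of the Poincar\'e inequality and Moser's iteration, see \cite{FL,FGW,J}.

\begin{prop}\label{reg}
Let $\Omega'\Subset\Omega$ be connected open sets.
\begin{itemize}
\item[(i)] The $L^2(\Omega')$ distance of $v$ to the constants is at most $C\|\nabla v\|_{L^2(\Omega)}$.
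\item[(ii)] If $\Delta v=h$ weakly in $\Omega$, then a H\"older norm of $v$ on $\Omega'$ is at most $C(\|v\|_\infty+\|h\|_\infty)$. If moreover $v\geq0$, then $\sup_{\Omega'}v\leq C(\inf_{\Omega'}v+\|h\|_\infty)$.
\item[(iii)] A continuous weak supersolution $v\geq0$ of $-\Delta v=0$ in $\Omega$ is either positive or identically zero.
\end{itemize}
\end{prop}

Let $m\geq3$. Cut-off functions of $|z|/\epsilon$ have energy $O(\epsilon^{m-2})$ on compact sets. Therefore test functions supported in $\{z\neq0\}$ are dense in $W_0^{1,2}$. In particular, the usual ground state substitution gives the following.

\begin{lem}\label{gs}
Let $m\geq3$ and $V\geq0$. If a positive $\Psi\in C^{1,1}_{\rm loc}(\{z\neq0\})$ satisfies $-\Delta\Psi\geq V\Psi$ a.e., then $\int V\varphi^2\leq\int|\nabla\varphi|^2$ for all $\varphi\in C_0^\infty$.
\end{lem}

On $\{z\neq0\}$ we introduce
\[
s=\frac{|z|^{\alpha+1}}{\alpha+1},\quad\sinh\xi=\frac{|t|}s,\quad
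\tau=\tanh\xi,\quad c=\cosh\xi,\quad Y=\sinh^2\xi,\quad b=\frac{m-2}{2(\alpha+1)}.
\]
Then $N=|z|c^{1/(\alpha+1)}$. On functions that are radial in $z$ we have
$\Delta_\alpha=|z|^{2\alpha}(\partial_s^2+(2b+1)s^{-1}\partial_s+\Delta_t)$.
For every real $\omega$, direct differentiation gives
\begin{equation}\label{red1}
\Delta_\alpha\big(s^{\omega-b}f(\xi)\big)=\frac{(\alpha+1)^2}{|z|^2}s^{\omega-b}\Big[f''+\Big(\frac{k-1}{\tau c^2}-2\omega\tau\Big)f'+(\omega^2-b^2)f\Big].
\end{equation}
Putting $f=c^\omega G$ we get
\begin{equation}\label{red2}
\Delta_\alpha\big(s^{\omega-b}c^\omega G(\xi)\big)=\frac{(\alpha+1)^2}{|z|^2}s^{\omega-b}c^\omega\Big[G''+\frac{k-1}{\tau c^2}G'+\Big(\frac{\omega(\omega+k)}{c^2}-b^2\Big)G\Big].
\end{equation}

\section{Homogeneous solutions and entire solutions}\label{S3}

In this section we show how a stable homogeneous solution produces a stable entire solution. Let $m\geq3$ and $p>(m+2)/(m-2)$, and set
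\[
a=\frac2{(\alpha+1)(p-1)},\qquad d=b-a>0,\qquad A=b^2-d^2,\qquad P=\frac{k-1}{\tau c^2}-2d\tau.
\]
By a \emph{profile} we mean a positive even solution of
\begin{equation}\label{ode}
f''+Pf'-Af+f^p=0
\end{equation}
such that $(f,f')\to(0,0)$ as $\xi\to\infty$. Write $q=pf^{p-1}$. We call the profile \emph{stable} if there is a positive even function $G\in C^{1,1}_{\rm loc}(\R)$ with
\begin{equation}\label{S}
G''+\frac{k-1}{\tau c^2}G'+\Big(q-b^2-\frac{k^2}{4c^2}\Big)G\leq0\qquad\text{for a.e. }\xi>0.
\end{equation}
The singularity of \eqref{ode} at $\xi=0$ is that of a radial Laplacian. Hence solutions with $f'(0)=0$ depend continuously on $f(0)$ and on the parameters. When convenient, we continue them through their zeros by reading $f^p$ as $|f|^{p-1}f$.

\begin{thm}\label{thmE}
Let $f$ be a stable profile. Then
\[
u=\Big(\frac{\alpha+1}{|z|}\Big)^{2/(p-1)}f(\xi)
\]
is a stable $W^{1,2}_{\rm loc}$ solution of $-\Delta_\alpha u=u^p$, which is unbounded only near the origin. Moreover, this equation has an entire solution $U$, radial in $z$, with $0<U\leq u$ and $\max U=1$. In particular, $U$ is stable.
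\end{thm}

\begin{rem}
The truncation in the proof comes from \cite{BCMR}, and the uniqueness argument from \cite{BV}. For a statement of the same kind on the Heisenberg groups, see \cite[Proposition 1.2]{Cyl}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmE}]
Regard \eqref{ode} as a linear equation for $f$. Its coefficients converge at infinity, and the limiting characteristic roots are $-a<0$ and $2b-a>0$. By the standard asymptotic theory \cite[Chapter X]{H}, the bounded solution $f$ decays exponentially. The coefficients then converge at an integrable rate, and Levinson's theorem gives $f+|f'|\leq Ce^{-a\xi}$. Thus
\begin{equation}\label{decay}
u\leq CN^{-2/(p-1)},\qquad|\nabla u|^2+u^{p+1}\leq C|z|^{-2-4/(p-1)}.
\end{equation}
The last function is locally integrable because $d>0$. By \eqref{red1} with $\omega=d$, the function $u$ solves the equation on $\{z\ne0\}$, and hence weakly everywhere. By \eqref{red2} with $\omega=-k/2$ and \eqref{S},
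\begin{equation}\label{Psi}
-\Delta_\alpha\Psi\geq pu^{p-1}\Psi,\qquad\text{where }\Psi=s^{-b-k/2}c^{-k/2}G.
\end{equation}
So $u$ is stable by Lemma \ref{gs}.

Now let $\Omega=\{N<1\}$, and let $v_j=\phi_j(u)$ with $\phi_j(r)=(r^{1-p}+1/j)^{-1/(p-1)}$. The function $\phi_j$ is bounded and concave, and $\phi_j'=\phi_j^p/r^p\leq1$. Hence $-\Delta_\alpha v_j\geq v_j^p$, $v_j\leq u$, and $v_j\to u$ in $W^{1,2}(\Omega)$. Monotone iteration starting from $0$ gives solutions $u_j$, radial in $z$, of
\[
-\Delta_\alpha u_j=u_j^p\ \text{ in }\Omega,\qquad u_j-v_j\in W_0^{1,2}(\Omega),\qquad0\leq u_j\leq v_j.
\]
Testing with $u_j-v_j$ gives $\|\nabla u_j\|_2\leq\|\nabla v_j\|_2\leq\|\nabla u\|_2$.

We claim that $M_j=\sup u_j\to\infty$. Otherwise a subsequence converges, weakly and locally uniformly, to a bounded solution $u_\infty\leq u$. Then $h=u-u_\infty$ belongs to $W_0^{1,2}(\Omega)$ and is nonzero. Strict convexity and stability give
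\[
\int|\nabla h|^2=\int(u^p-u_\infty^p)h<\int pu^{p-1}h^2\leq\int|\nabla h|^2,
\]
a contradiction.

Put $U_j=M_j^{-1}u_j\circ\delta_{r_j}$ with $r_j=M_j^{-(p-1)/2}$. These are solutions on expanding domains, with $\sup U_j=1$ and $U_j\leq u$ by homogeneity. By \eqref{decay}, the sets $\{U_j\geq1/2\}$ lie in a fixed compact set. Proposition \ref{reg} therefore gives a positive limit solution $U\leq u$ with $\max U=1$.

Finally, applying Proposition \ref{reg}(ii) repeatedly to difference quotients in $t$, we see that all $t$-derivatives of $U$ are locally H\"older continuous. So is $(\Delta_z+\Delta_t)U=(1-|z|^{2\alpha})\Delta_tU-U^p$. Euclidean Schauder estimates now give $U\in C^2$.
\end{proof}

\section{Stable solutions for Baouendi-Grushin operators}\label{S4}

In this section we construct stable profiles when $k$ is large.

\begin{thm}\label{thmG}
Let $m\geq3$, $\alpha>0$ and $p>(m+2)/(m-2)$. Then there exists $k_0=k_0(m,\alpha,p)$ such that for every $k\geq k_0$ the equation $-\Delta_\alpha U=U^p$ has a bounded positive stable entire solution on $\R^m\times\R^k$.
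\end{thm}

\begin{rem}
As $k\to\infty$, equation \eqref{ode} resembles the equation for backward self-similar solutions of a semilinear heat equation. The use of oscillation around the singular solution follows the constructions of such solutions by Troy \cite{T} and by Budd and Qi \cite{BQ}. Stability will come from a separation of scales: the profile has become small when $c^2$ is a large multiple of $k$, whereas the Hardy term $k^2/(4c^2)$ stays large until $c^2$ is of order $k^2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmG}]
If $p\geq p_{JL}(m)$, we take the radial Euclidean solution in $z$. So assume that $p<p_{JL}(m)$, which means
\begin{equation}\label{osc}
pA>b^2,\qquad\text{or equivalently}\qquad(p-1)A>d^2.
\end{equation}
All constants below are independent of $k$. Put
\[
\Phi(f)=\frac{|f|^{p+1}}{p+1}-\frac{Af^2}2,\qquad E=\frac{f'^2}2+\Phi(f),\qquad\text{so that }E'=-Pf'^2.
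\]
Define $0<f_1<f_*<f_0$ by $pf_1^{p-1}=b^2$, $f_*^{p-1}=A$ and $\Phi(f_0)=0$. Let $\Phi_*=\Phi(f_*)=\min\Phi$. On $[0,f_0]$ the quantity $\Phi(f)-\Phi_*$ is comparable to $(f-f_*)^2$.

We have $P=2d\tau(Y_k/Y-1)$, where $Y_k=\sinh^2\xi_k=(k-1)/(2d)$. The function $P$ is decreasing, vanishes at $\xi_k$, and is at least $-2d$. For large $k$ we have $P\leq-d$ on $[\xi_k+1,\infty)$. Let $f$ solve \eqref{ode} with $f(0)=\gamma\in(0,f_*)$ and $f'(0)=0$.

{\bf Step 1: the damped interval.} On $[0,\xi_k]$ the energy decreases, so $0<f<f_0$ and $|f-f_*|\leq C(f_*-\gamma)$ there. Since $P$ is decreasing, integrating \eqref{ode} gives $|f'|\leq C(f_*-\gamma)/P$ on $(0,\xi_k)$. Also, for $0<Z<\xi_k$,
\[
\int_0^{\xi_k-Z}\frac{d\xi}P\leq-\frac1{4d}\log(1-e^{-2Z}).
\]
We fix $Z$ so large that $|f-\gamma|\leq(f_*-\gamma)/2$ on $[0,\xi_k-Z]$, and we assume that $\xi_k\geq Z+1$. On $[\xi_k-Z,\infty)$ the coefficient $P$ is uniformly bounded, and $|E'|\leq2|P|(E-\Phi_*)$. Consequently,
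\begin{equation}\label{en}
C^{-1}(f_*-\gamma)^2\leq E(\xi)-\Phi_*\leq C(f_*-\gamma)^2e^{4d(\xi-\xi_k)}\qquad\text{for }\xi\geq\xi_k.
\end{equation}

{\bf Step 2: gain of energy.} Let $K$ be a compact subset of the half-plane $\{f\geq0\}$ that contains neither $(0,0)$ nor $(f_*,0)$. Then there is $\eta(K)>0$ such that
\begin{equation}\label{gain}
E(\xi+1)\geq E(\xi)+\eta(K)\quad\text{whenever }\xi\geq\xi_k+1\text{ and }(f,f')(\xi)\in K.
\end{equation}
Indeed, the gain is at least $d\int_\xi^{\xi+1}f'^2$. If this tended to zero along a sequence of solutions, a subsequence would converge in $C^1$ to a constant solution in $K$, which is impossible.

Take $K_0=\{f\geq f_1,\ \Phi_*/2\leq E\leq0\}$ and $\eta_0=\min\{\eta(K_0),|\Phi_*|\}$. Let $\gamma\leq\bar\gamma<f_*$. By \eqref{en}, for $\xi\geq\xi_k$ the trajectory stays in a fixed compact set without equilibria as long as $E\leq-\eta_0/2$. By \eqref{gain}, there is $T=T(\bar\gamma)\geq1$ such that $E>-\eta_0/2$ on $[\xi_k+T,\infty)$. Applying \eqref{gain} to $K_0$, we obtain
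\begin{equation}\label{late}
\xi\geq\xi_k+T\ \text{ and }\ f(\xi)\geq f_1\qquad\Longrightarrow\qquad E(\xi+1)>0.
\end{equation}

Once $E>0$, it stays positive. From then on, every critical point at which $f>0$ is a strict maximum with $f>f_0$. So $f$ crosses the level $f_*$ at most twice more before vanishing. It does vanish. Otherwise it would be positive and eventually monotone. A finite limit would be an equilibrium, which contradicts $E>0$, and $f\to\infty$ contradicts Sturm's comparison theorem.

{\bf Step 3: shooting.} Let $n(\gamma)$ be the number of zeros of $f-f_*$ before the first zero of $f$. Put $\gamma_1=f_*/2$. There are no such zeros in $[0,\xi_k-Z]$. After that, and while $E\leq0$, the function $f-f_*$ solves a linear equation with uniformly bounded coefficients, so its zeros are uniformly separated. By \eqref{late}, those beyond $\xi_k+T(\gamma_1)$ at which $E\leq0$ lie in an interval of length one. Hence $n(\gamma_1)\leq n_0$, with $n_0$ independent of $k$.

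On the other hand, $v=f-f_*$ satisfies $v''+Pv'+Bv=0$, where $B$ is close to $(p-1)A$ when $v$ is small. For $\xi\geq\xi_k$ we have $P^2\leq4d^2$. By \eqref{osc}, the Pr\"ufer angle of $v$ then grows at a uniform positive rate while $v$ is small. By \eqref{en}, this lasts for an arbitrarily long time if $\gamma$ is close to $f_*$. We fix $\gamma_2\in(\gamma_1,f_*)$, independent of $k$, with $n(\gamma_2)>n_0$.

Suppose that $f$ had a zero for every $\gamma\in[\gamma_1,\gamma_2]$. All zeros of $f$ and of $f-f_*$ are simple, so $n$ would be constant on this interval, a contradiction. Thus some $\gamma\in[\gamma_1,\gamma_2]$ gives a positive solution on $[0,\infty)$.

By Step 2 this solution has $E\leq0$ everywhere. Hence $f\leq f_0$, and $f<f_1$ on $[\xi_k+T,\infty)$ with $T=T(\gamma_2)$. By \eqref{en} and \eqref{gain}, $(f,f')\to(0,0)$. So $f$ is a profile.

{\bf Step 4: stability.} For $\xi\geq\xi_k+T$ we have $q\leq b^2$. For $\xi\leq\xi_k+T$ we have $q\leq pf_0^{p-1}$, whereas
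\[
\frac{k^2}{4c^2}\geq\frac{k^2e^{-2T}}{4(1+Y_k)}\longrightarrow\infty\qquad\text{as }k\to\infty.
\]
Hence \eqref{S} holds with $G=1$ for large $k$, and Theorem \ref{thmE} completes the proof.
\end{proof}

\section{Stable solutions on groups of Heisenberg type}\label{S5}

In this section we work with fixed dimensions. The choice $G=1$ is replaced by a function built from the derivative of the profile.

\begin{thm}\label{thmH}
Let $\G$ be a group of Heisenberg type with $m=8$ and $k\geq4$. Then for all sufficiently large $p$, equation \eqref{LE} on $\G$ has a bounded positive stable entire solution, and also a stable $W^{1,2}_{\rm loc}$ solution that is not locally bounded. Moreover, \eqref{GE} has a stable entire solution on $\G$.
\end{thm}

\begin{rem}
The sub-Laplacian here is a sum of eight squares. In $\R^8$ and $\R^9$, by contrast, stable $W^{1,2}$ solutions of these equations are locally bounded, see \cite{CFRS}.
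\end{rem}

Theorem \ref{thmH} rests on the following statement.

\begin{prop}\label{prof}
Let $m=8$, $k=4$ and $\alpha=1$. Then a stable profile exists for all sufficiently small $a=1/(p-1)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prof}]
Here $b=3/2$ and $d=3/2-a$. In terms of $w=\log q$, equation \eqref{ode} reads
\begin{equation}\label{w}
w''+aw'^2+Pw'+\frac{q-q_*}{1+a}=0,\qquad q_*=(1+a)(3-a).
\end{equation}
This form also makes sense for $a=0$. We take $w'(0)=0$ and $q(0)\in(q_*,4]$, and we put
\[
g=-\frac{e^{aw}w'}{\tau c^d},\qquad\text{so that }g(0)>0.
\]
For $a>0$ the function $g$ is a positive multiple of $-f'/(\tau c^d)$. Let $u$ be defined from $f$ as in Theorem \ref{thmE}. Then $\partial_{t_1}u$ is a multiple of $t_1s^{\omega-b}c^\omega g$ with $\omega=d-2$, and it solves the linearised equation. The factor $t_1$ has the effect of replacing $k$ by $k+2$ in \eqref{red2}. Hence
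\begin{equation}\label{g}
g''+\frac5{\tau c^2}g'+\Big(q-\frac94+\frac\kappa{c^2}\Big)g=0,\qquad\kappa=(d-2)(d+4)=-\frac{11}4-5a+a^2.
\end{equation}
By continuity this also holds for $a=0$. As long as $g>0$, the function $q$ decreases, and $\rho=-g'/(\tau g)$ satisfies
\begin{equation}\label{ric}
\tau\rho'=\tau^2\rho^2+\frac{\kappa-6\rho}{c^2}+q-\frac94,\qquad\rho(0)=\frac16\Big(\kappa+q(0)-\frac94\Big)<0.
\end{equation}

{\bf Step 1: the value $q(0)=4$.} First let $a=0$, so that $g(0)=1/4$. As long as $\rho\leq1/2$ we have $g\geq c^{-1/2}/4$, that is, $-w'\geq\frac14\sinh\xi$. For $\xi>0$ this gives
\[
q\leq4e^{-(c-1)/4}<\frac{16}{3+c}\leq2+\frac6{c^2},
\]
because $(2c^2+6)(3+c)-16c^2=2(c-3)^2(c+1)$. At a first point where $\rho=1/2$, equation \eqref{ric} would give $\tau\rho'=q-2-6c^{-2}<0$, which is impossible. Hence $\rho<1/2$ for all $\xi$, and $q\to0$.

Fix $\xi_1$ with $q(\xi_1)<2$. For small $a>0$ we still have $\rho<1/2$ on $[0,\xi_1]$ and $q(\xi_1)<2$. Beyond $\xi_1$, the equality $\rho=1/2$ would give $\tau\rho'\leq q-2<0$. So $\rho<1/2$ as long as $f>0$. Then $-f'$ is bounded below by a positive multiple of $\tau c^{d-1/2}$, and $f$ decreases to zero at a finite point.

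{\bf Step 2: shooting.} Fix such an $a$, with $a\leq1/200$. As $q(0)\downarrow q_*$, the function $g/g(0)$ converges locally uniformly to a nonzero solution of \eqref{g} with $q\equiv q_*$. Since $q_*>9/4$, this solution oscillates. So for $q(0)$ close to $q_*$, the function $g$ vanishes before $f$ does.

The conditions ``$g$ vanishes before $f$'' and ``$f$ vanishes before $g$'' define disjoint nonempty subsets of $(q_*,4]$. They are relatively open, since the zeros are simple. Also, $f$ and $g$ cannot vanish simultaneously. Hence some $q(0)\in(q_*,4)$ gives $f>0$ and $g>0$ on $[0,\infty)$.

This $f$ decreases to an equilibrium of \eqref{ode}. The limit $q\to q_*$ would force $g$ to oscillate. So $f\to0$, and then $f'\to0$ by \eqref{ode}. Thus $f$ is a profile, and $q\leq4$.

{\bf Step 3: a bound for $\rho$.} We claim that
\begin{equation}\label{bar}
\rho<Y/8\qquad\text{for }0\leq Y\leq5.
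\end{equation}
This holds at $Y=0$. Consider a first point of equality. We use $c^2=1+Y$, $\tau^2c^2=Y$, $\tau Y'=2Y$, $\kappa\leq-11/4$ and $q\leq4$ in \eqref{ric} to get
\[
c^2\tau\Big(\frac Y8-\rho\Big)'\geq1-\frac34Y+\frac{Y^2}4-\frac{Y^3}{64}\geq1-\frac34Y+\frac{11}{64}Y^2>0.
\]
The last quadratic is positive because its discriminant is $-1/8$. This contradiction proves \eqref{bar}.

{\bf Step 4: stability.} For $\xi\geq0$ define
\[
D=\min\Big\{\frac\tau5,\frac1{\tau c^2}\Big\},\qquad G=g\exp\Big(\int_0^\xi D\Big).
\]
The two expressions for $D$ agree at $Y=5$, so $G$ extends to a positive even $C^{1,1}_{\rm loc}$ function. By \eqref{g}, the left hand side of \eqref{S}, divided by $G$, equals
\[
D'+D^2+\frac{3D}{\tau c^2}-2\tau\rho\Big(D-\frac1{\tau c^2}\Big)-\frac{4+\kappa}{c^2}=\frac{\Xi-(4+\kappa)}{c^2}.
\]
Here, with $\sigma=Y/5$,
\[
\Xi=\frac45+\frac\sigma5+2\rho(1-\sigma)\quad\text{if }Y<5,\qquad\Xi=\frac3Y-2\quad\text{if }Y>5.
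\]
In the second case $\Xi<0$. In the first case \eqref{bar} gives
\[
\Xi\leq\frac45+\frac{29}{20}\sigma-\frac54\sigma^2\leq\frac45+\frac{841}{2000}=1.2205.
\]
Since $4+\kappa\geq5/4-5a\geq1.225$, inequality \eqref{S} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Let $u$, $U$ and $\Psi$ be the functions on $\R^8\times\R^4$ given by Proposition \ref{prof}, Theorem \ref{thmE} and \eqref{Psi}. We regard them as functions on $\G$ that depend only on $|z|$ and $t_1,\dots,t_4$. On such functions $\Delta_\G$ acts as $\Delta_1$ on $\R^8\times\R^4$. Thus $u$ and $U$ solve \eqref{LE} on $\G$. Both are stable on $\G$ by \eqref{Psi} and Lemma \ref{gs}.

After a left translation we may assume that $U=U_p$ attains its maximum $1$ at the origin. Set $v_p=p(1-U_p\circ\delta_{p^{-1/2}})$. Then
\[
v_p\geq0,\qquad v_p(0)=0,\qquad\Delta_\G v_p=(1-v_p/p)^p\in[0,1].
\]
By Proposition \ref{reg}, along a sequence $p\to\infty$ the functions $v_p$ converge locally uniformly to a solution of $\Delta_\G v=e^{-v}$, which is smooth by subelliptic regularity. The stability inequality
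\[
\int(1-v_p/p)^{p-1}\varphi^2\leq\int|\nabla\varphi|^2
\]
passes to the limit. So $-v$ is a stable entire solution of \eqref{GE}.
\end{proof}

\section{Liouville theorems}\label{S6}

In this section we show that the bounds given by the homogeneous dimension are not sharp, and we complete the discussion of the Gelfand equation.

\begin{thm}\label{thmL}
Let $\Delta$ be either $\Delta_\alpha$, with $\alpha>0$ and $m,k\geq1$, or the sub-Laplacian on a group of Heisenberg type.
\begin{itemize}
\item[(i)] If $Q>10$, then there exists $\varepsilon>0$ such that every stable entire solution of \eqref{LE} with $1<p<p_{JL}(Q)+\varepsilon$ is zero.
\item[(ii)] If $Q\leq10$, then \eqref{GE} has no stable entire solution.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $\G$ be a group of Heisenberg type with $(m,k)\neq(8,2),(8,3)$. Then \eqref{GE} has a stable entire solution on $\G$ if and only if $Q>10$.
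\end{cor}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity is Theorem \ref{thmL}(ii). If $Q>10$, the list in Section \ref{S2} shows that either $m=8$ and $k\geq4$, or $m\geq10$. The first case is Theorem \ref{thmH}.

In the second case, a radial Euclidean solution $u(z)$ satisfies $e^u\leq2(m-2)|z|^{-2}$, see \cite{JL}. Since $2(m-2)\leq(m-2)^2/4$, it is stable on $\G$ by Lemma \ref{gs} with $\Psi=|z|^{(2-m)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
To treat both equations at once, put
\[
(v,\beta,\theta,\lambda)=\Big(u,\frac2{p-1},1,p\Big)\ \text{ for \eqref{LE}},\qquad(v,\beta,\theta,\lambda)=(e^u,2,2,1)\ \text{ for \eqref{GE}},
\]
and let $V=|v|^{2/\beta}$. Then $\lambda\theta>1$ and
\begin{equation}\label{uni}
\tfrac12\Delta(v^2)=\theta|\nabla v|^2-Vv^2,\qquad\lambda\int V\varphi^2\leq\int|\nabla\varphi|^2.
\end{equation}
We have to show that $v=0$.

{\bf Step 1: integral bounds.} We argue as in \cite{F1,F2}. Test the identity in \eqref{uni} with $\eta^2$, and the inequality with $v\eta$. Since $\lambda\theta>1$, this gives $\int Vv^2\eta^2\leq C\int v^2|\nabla\eta|^2$. Let $\eta$ be a high power of a cut-off function of $N/R$. Then H\"older's inequality yields
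\begin{equation}\label{cacc}
\int_{N<R}|v|^{2+2/\beta}\leq CR^{Q-2-2\beta},\qquad\int_{N<R}v^2\leq CR^{Q-2\beta}.
\end{equation}
If $\beta>(Q-2)/2$, then $v=0$. So assume that $\beta\leq(Q-2)/2$.

{\bf Step 2: logarithmic variables.} Set
\[
h=N^\beta v,\quad\ell=\log N,\quad W=|\nabla\ell|^2\leq N^{-2},\quad d\nu=N^{2-Q}dz\,dt,\quad H=\frac{(Q-2)^2}4.
\]
By \eqref{gauge}, we have $\int\nabla\ell\cdot\nabla\zeta\,d\nu=0$ for every test function $\zeta$ supported away from the origin. Using this, we rewrite \eqref{uni} for such test functions as
\begin{align}
\int Vh^2\zeta\,d\nu&=\int\Big[(\theta|\nabla h|^2+A_\beta Wh^2)\zeta+h\nabla h\cdot(\nabla\zeta+B_\beta\zeta\nabla\ell)\Big]d\nu,\label{id}\\
\lambda\int V\psi^2\,d\nu&\leq\int(|\nabla\psi|^2+HW\psi^2)\,d\nu.\label{st}
\end{align}
Here $A_\beta=\beta(Q-2+(\theta-2)\beta)>0$, $B_\beta=(4-2\theta)\beta+2-Q$, and $V=|h|^{2/\beta}N^{-2}$.

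{\bf Step 3: $h$ cannot be almost constant.} We claim that
\begin{equation}\label{ann}
\int_{|\ell-\sigma|<1}N^{-2}h^2\,d\nu\leq C_0\int_{|\ell-\sigma|<2}|\nabla h|^2\,d\nu\qquad\text{for all }\sigma\in\R.
\end{equation}
Here $C_0$ does not depend on the solution, and for \eqref{LE} it is uniform for $\beta$ in compact subsets of $(0,(Q-2)/2]$.

By scaling we may take $\sigma=0$. Suppose that the claim fails for a sequence $h_j$ with $\beta_j\to\beta$. By Proposition \ref{reg}(i), after passing to a subsequence we can write $h_j=c_j\eta_j$ with constants $c_j$, where $\eta_j\to1$ in $W^{1,2}(\Omega')$ and a.e. on $\Omega'=\{|\ell|<1\}$. Then $V_j=\mu_j|\eta_j|^{2/\beta_j}N^{-2}$ with constants $\mu_j>0$.

Let $\zeta\in C_0^\infty(\Omega')$. Inequality \eqref{st} with $\psi=\zeta$ and Fatou's lemma show that $\mu_j$ is bounded, so we may assume that $\mu_j\to\mu$. With $\psi=\zeta(\eta_j-1)$, the same inequality gives $\int V_j(\eta_j-1)^2\zeta^2\,d\nu\to0$.

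On the set $\{|\eta_j-1|\leq1/2\}$ we use dominated convergence, and on its complement we use $\eta_j^2\leq9(\eta_j-1)^2$. This gives $\int V_j\eta_j^2\zeta^2\,d\nu\to\mu\int N^{-2}\zeta^2\,d\nu$. Now apply \eqref{id} to $\zeta^2$, divide by $c_j^2$, and pass to the limit:
\[
\mu\int N^{-2}\zeta^2\,d\nu=A_\beta\int W\zeta^2\,d\nu.
\]
Since $\zeta$ is arbitrary, $|\nabla N|$ is constant on $\Omega'$. This contradicts \eqref{gauge} and proves \eqref{ann}.

{\bf Step 4: conclusion.} Let $\chi_0\in C_0^\infty(-2,2)$ be equal to $1$ on $[-1,1]$, and let $\chi=\chi_0(\cdot/T)$ with $T\geq3$. Take $\zeta=\chi(\ell)^2$ in \eqref{id} and $\psi=\chi(\ell)h$ in \eqref{st}. Integrating the terms containing $h\nabla h\cdot\nabla\ell$ by parts, we obtain
\begin{multline*}
\int\chi^2\big[(\lambda\theta-1)|\nabla h|^2+(\lambda A_\beta-H)Wh^2\big]d\nu\\
\leq\int\Big[\chi'^2+\big((\lambda-1)\chi\chi'+\tfrac12\lambda B_\beta\chi^2\big)'\Big]Wh^2\,d\nu\leq\frac CTI(3T),
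\end{multline*}
where $I(T)=\int_{|\ell|<T}N^{-2}h^2\,d\nu$. Next, multiply \eqref{ann} by $\min_{|r-\sigma|\leq2}\chi(r)^2$ and integrate in $\sigma$. This gives
\[
\int\chi^2N^{-2}h^2\,d\nu\leq2C_0\int\chi^2|\nabla h|^2\,d\nu+\frac CTI(3T).
\]
The last two estimates imply $I(T)\leq CT^{-1}I(3T)$, provided that
\begin{equation}\label{cond}
H-\lambda A_\beta<\frac{\lambda\theta-1}{2C_0}.
\end{equation}
By \eqref{cacc} we have $I(T)\leq CT$. So $I$ is bounded. Using the inequality once more, we find $I(T)\to0$ as $T\to\infty$, that is, $v=0$.

It remains to verify \eqref{cond}. For \eqref{GE} we have $\lambda A_\beta=2(Q-2)\geq H$ when $Q\leq10$. For \eqref{LE} we have $\lambda A_\beta=(\beta+2)(Q-2-\beta)$. This concave function of $\beta$ equals $H$ at $\beta_0=2/(p_{JL}(Q)-1)$ and exceeds $H$ at $(Q-2)/2$. Since $C_0$ is uniform near $\beta_0$, condition \eqref{cond} holds on $[\beta_1,(Q-2)/2]$ for some $\beta_1<\beta_0$. This proves both assertions.
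\end{proof}

\begin{thebibliography}{BCMR96}

\bibitem[BCMR96]{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa. Blow up for $u_t-\Delta u=g(u)$ revisited. {\em Adv. Differential Equations}, 1:73--90, 1996.

\bibitem[BQ89]{BQ} C. J. Budd and Y.-W. Qi. The existence of bounded solutions of a semilinear elliptic equation. {\em J. Differential Equations}, 82:207--218, 1989.

\bibitem[BV97]{BV} H. Brezis and J. L. V\'azquez. Blow-up solutions of some nonlinear elliptic problems. {\em Rev. Mat. Univ. Complut. Madrid}, 10:443--469, 1997.

\bibitem[CFRS20]{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra. Stable solutions to semilinear elliptic equations are smooth up to dimension 9. {\em Acta Math.}, 224:187--252, 2020.

\bibitem[Cyl26]{Cyl} The critical exponent for stable cylindrical solutions of the Lane-Emden equation on the Heisenberg group. Preprint, arXiv:2612.50956.

\bibitem[DN17]{DN} A. T. Duong and N. T. Nguyen. Liouville type theorems for elliptic equations involving Grushin operator and advection. {\em Electron. J. Differential Equations}, No. 108, 2017.

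\bibitem[Far07a]{F1} A. Farina. On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$. {\em J. Math. Pures Appl.}, 87:537--561, 2007.

\bibitem[Far07b]{F2} A. Farina. Stable solutions of $-\Delta u=e^u$ on $\R^N$. {\em C. R. Math. Acad. Sci. Paris}, 345:63--66, 2007.

\bibitem[FGW94]{FGW} B. Franchi, C. E. Guti\'errez and R. L. Wheeden. Weighted Sobolev-Poincar\'e inequalities for Grushin type operators. {\em Comm. Partial Differential Equations}, 19:523--604, 1994.

\bibitem[FL83]{FL} B. Franchi and E. Lanconelli. H\"older regularity theorem for a class of linear nonuniformly elliptic operators with measurable coefficients. {\em Ann. Scuola Norm. Sup. Pisa}, 10:523--541, 1983.

\bibitem[Har64]{H} P. Hartman. {\em Ordinary differential equations}. Wiley, New York, 1964.

\bibitem[Hei24]{HL} Liouville theorem for Lane-Emden equation on the Heisenberg group. Preprint, arXiv:2409.00646.

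\bibitem[Jer86]{J} D. Jerison. The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. {\em Duke Math. J.}, 53:503--523, 1986.

\bibitem[JL73]{JL} D. D. Joseph and T. S. Lundgren. Quasilinear Dirichlet problems driven by positive sources. {\em Arch. Rational Mech. Anal.}, 49:241--269, 1973.

\bibitem[Kap80]{K} A. Kaplan. Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms. {\em Trans. Amer. Math. Soc.}, 258:147--153, 1980.

\bibitem[LC24]{LC} X. Liao and H. Chen. Liouville theorem for Lane Emden equation of Baouendi Grushin operators. Preprint, arXiv:2411.06354.

\bibitem[Tro87]{T} W. C. Troy. The existence of bounded solutions of a semilinear heat equation. {\em SIAM J. Math. Anal.}, 18:332--336, 1987.

\bibitem[WW23]{WW} J. Wei and K. Wu. On singular solutions of Lane-Emden equation on the Heisenberg group. {\em Adv. Nonlinear Stud.}, 23, 2023.

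\end{thebibliography}

\end{document}
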